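\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hel}{d_{\mathrm H}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sharp Total Variation Bounds and Exact Couplings\\ for Robbins-Monro Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After centering and rescaling, the Robbins-Monro algorithm with steps of order $n^{-\beta}$ is close to a Gaussian diffusion. We bound the Hellinger and total variation distances between the two processes on an arbitrary finite or infinite grid of times, for all $0<\beta\le1$. The algorithm is not truncated, no logarithmic factor appears, and smoothness of the noise density is replaced by a Doeblin minorization and four moments. For skewed noise the bound gives the exact order on every grid of small mesh, and on every grid if $2/3<\beta<1$. For skewed noise and $\beta>1/2$, the algorithm can be coupled so that it eventually equals the diffusion along a sequence $(n_l)$ if and only if $\sum_l(n_{l+1}-n_l)^{-1}<\infty$.
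\end{abstract}

\section{Introduction}

We study how well the law of a Robbins-Monro procedure, observed on a grid of times, is approximated by the law of its diffusion limit. The error is measured in total variation. A bound therefore yields a coupling in which the two processes are equal on the whole grid with high probability. The procedure goes back to \cite{RM}, and its classical theory can be found in \cite{BMP,KY}.

Let $\eta,\eta_1,\eta_2,\dots$ be i.i.d.\ random variables, and consider the recursion in $\R^d$
\begin{equation}\label{RM}
\theta_{n+1}=\theta_n-\gamma_{n+1}H(\theta_n,\eta_{n+1}),\qquad \gamma_n=\frac A{n^\beta+B},
\end{equation}
where $A>0$, $B\ge0$ and $0<\beta\le1$. It searches for a zero $\theta^*$ of $h(\theta)=\E H(\theta,\eta)$. We write $\xi(\theta,\eta)=H(\theta,\eta)-h(\theta)$ for the noise and $R(\theta)$ for its covariance matrix. Put $t_n=\gamma_1+\dots+\gamma_n$, let $\bar\theta_t$ solve $\frac{\mathrm d}{\mathrm dt}\bar\theta_t=-h(\bar\theta_t)$, and let $J_t=\mathcal Dh(\bar\theta_t)$ be the derivative of $h$ along this solution. The renormalized algorithm and its diffusion limit are
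\begin{equation}\label{X}
U_n=\frac{\theta_n-\bar\theta_{t_n}}{\sqrt{\gamma_n}},\qquad
\mathrm dX_t=(\bar\alpha I-J_t)X_t\dd t+R^{1/2}(\bar\theta_t)\dd W_t .
\end{equation}
Here $W$ is a Brownian motion and $\bar\alpha=\lim_n(\sqrt{\gamma_n}-\sqrt{\gamma_{n+1}})\gamma_n^{-3/2}$. Thus $\bar\alpha=0$ if $\beta<1$, and $\bar\alpha=1/(2A)$ if $\beta=1$.

Our starting point is the work of Konakov, Mammen and Huang \cite{KMH}. They start the algorithm at a late index $N$, truncate it at a level of order $\ln N$, and follow it over a time interval of fixed length. The noise is assumed to have a density with five polynomially decaying derivatives. By the parametrix method they bound the total variation distance between the transition laws of the truncated chain and of $X$ by a multiple of
\begin{equation}\label{old}
(\ln N)^2N^{-\beta/2}\quad\text{if }\tfrac12<\beta\le\tfrac23\text{ or }\beta=1,\qquad
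N^{-(1-\beta)}\quad\text{if }\tfrac23<\beta<1 .
\end{equation}
They leave open whether the second rate is sharp or could be improved by another truncation. For the joint law at $m$ roughly equidistant times their bound is
\begin{equation}\label{oldgrid}
m^{1/4}\big(\mathbf 1_{\{\beta<1\}}N^{-(1-\beta)/2}+\sqrt{\ln N}\,N^{-\beta/4}\big)+m(\ln N)^2N^{-\beta/2}.
\end{equation}

We treat the algorithm itself, under weaker assumptions. For bounded starting points we remove the logarithms from \eqref{old}. We show that for $2/3<\beta<1$ the rate $N^{-(1-\beta)}$ is exact for every algorithm in our class. It comes from the constant $\bar\alpha$ in the drift, and it disappears when this constant is corrected. We replace \eqref{oldgrid} by
$$mN^{-\beta/2}+\mathbf 1_{\{\beta<1\}}N^{-(1-\beta)}$$
and prove a matching lower bound. These are special cases of one estimate, which holds for arbitrary grids and, under a stability condition, on an infinite time horizon.

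Several other results are close to ours. For chains with bounded coefficients and smooth innovation densities, Konakov, Kucher and Mammen \cite{KKM} couple $n$ steps with a diffusion at $m$ times. Their error contains logarithmic terms and the term $m^{3/2}n^{-1/2}$; the corresponding term here is $mn^{-1/2}$. The threshold $m=o(\sqrt n)$ was found by Konakov, Mammen and Woerner \cite{KMW} for a class of smooth one-dimensional homogeneous chains on equidistant grids. They also showed that it cannot be improved for a skewed random walk. For a single iterate and in Wasserstein distance, the rate $n^{-\beta/2}+\mathbf 1_{\{\beta<1\}}n^{\beta-1}$ is proved by Zhang and Xie \cite{ZX}, who allow Markovian noise. See Haque et al.\ \cite{HWZM} for earlier bounds and a lower bound in a linear model. Wasserstein bounds do not control total variation. Minorization conditions have been used to obtain convergence in total variation for sums \cite{BC} and for Markov schemes \cite{BR,Rey}. For independent summands with four moments and bounded entropic distance to normality, the Hellinger rate $n^{-1/2}$ follows from \cite{BCG}.

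The results are stated in the next section. The letters $C$ and $c$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Main Results}

\subsection{Assumptions and outline of the paper}

Let $\mathcal O=\{\theta:|\theta-\theta^*|\le2\rho\}$ for some $\rho>0$. The following four assumptions are in force throughout.
\begin{itemize}
\item[(A1)] The innovations are i.i.d., $H$ is measurable, and the steps are as in \eqref{RM}.
\item[(A2)] There is a function $\Lambda$ with $\E\Lambda(\eta)^4<\infty$ such that, for $\theta,\theta'\in\mathcal O$,
$$|H(\theta,\eta)|\le\Lambda(\eta),\qquad |H(\theta,\eta)-H(\theta',\eta)|\le\Lambda(\eta)|\theta-\theta'|.$$
\item[(A3)] $h(\theta^*)=0$, and $h$ has a Lipschitz derivative on $\mathcal O$.
\item[(A4)] There are $c_0>0$ and a ball in $\R^d$ on which, for every $\theta\in\mathcal O$, the law of $\xi(\theta,\eta)$ dominates $c_0$ times Lebesgue measure.
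\end{itemize}
They imply that $R$ is Lipschitz and uniformly positive definite on $\mathcal O$. For lower bounds we will also assume, where stated, that the noise is skewed.
\begin{itemize}
\item[(A5)] There is a vector $\mathbf e$ with $\E\langle\mathbf e,\xi(\theta,\eta)\rangle^3\ge1$ for all $\theta\in\mathcal O$.
\end{itemize}
If some third moment of $\xi(\theta^*,\eta)$ is nonzero, then (A5) holds for small $\rho$. We work in one of two settings.
\begin{itemize}
\item[(F)] \emph{Finite horizon.} All times considered lie in an interval of length at most $T$, on which $|\bar\theta_t-\theta^*|\le\rho$.
\item[(I)] \emph{Infinite horizon.} The times are arbitrary and $\bar\theta_t\equiv\theta^*$. For some scalar product $\langle\cdot,\cdot\rangle_*$, some $\mu>2\bar\alpha$ and all $\theta\in\R^d$,
$$\langle h(\theta),\theta-\theta^*\rangle_*\ge\mu|\theta-\theta^*|_*^2,\qquad \E|H(\theta,\eta)|^4\le C(1+|\theta|^4).$$
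\end{itemize}
Constants may depend on the data in these assumptions, including $T$. They do not depend on the grid, on the position of the time interval or on the solution $\bar\theta$.

The assumptions of \cite{KMH} imply (A1)--(A4) for small $\rho$, and (F) for large $N$. Indeed, their $H$ is uniformly Lipschitz near $\theta^*$, and their noise density is jointly continuous and has more than four moments. Our noise may have atoms or an unbounded density. For example, stochastic gradient descent for least squares with Gaussian design and errors is covered here but not in \cite{KMH}. Some condition like (A4) is needed, since discrete noise gives total variation distance one.

Subsection \ref{ss:main} contains the main result. Subsection \ref{ss:strong} derives strong approximations, and Subsection \ref{ss:trunc} returns to the truncated chain of \cite{KMH}. Subsections \ref{ss:comp} and \ref{ss:walk} state the intermediate results and explain the method. The proofs are in Section \ref{s:proofs}.

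\subsection{Main result}\label{ss:main}

For probability measures put $\tv(\nu,\nu')=\frac12\int|\mathrm d\nu-\mathrm d\nu'|$ and $\hel^2(\nu,\nu')=\int(\sqrt{\mathrm d\nu}-\sqrt{\mathrm d\nu'})^2$. Then $\hel^2/2\le\tv\le\hel\le\sqrt2$. The \emph{corrected diffusion} $\hat X$ is defined as in \eqref{X}, with $\bar\alpha$ replaced by
$$\alpha_t=\frac{\ln(\gamma_r/\gamma_{r+1})}{2\gamma_{r+1}},\qquad t_r\le t<t_{r+1}.$$
For $1\le i<j$ let $P_{i,j}(x)$, $Q_{i,j}(x)$ and $\hat Q_{i,j}(x)$ be the laws of $U_j$, $X_{t_j}$ and $\hat X_{t_j}$ when the process is started from $x$ at time $t_i$. Put
$$k_{i,j}=\min(j-i,\,j^\beta),\qquad \tau_{i,j}=\min(1,\,t_j-t_i),\qquad \epsilon_j=\mathbf 1_{\{\beta<1\}}\,j^{\beta-1}.$$
One may think of $k_{i,j}$ as the number of steps between $i$ and $j$ that $U_j$ still remembers.

A \emph{grid} is a finite or infinite sequence of integers $1\le n_0<n_1<\cdots$. Let $P_x$, $Q_x$ and $\hat Q_x$ be the joint laws of the three processes on the grid, started from $x$ at time $t_{n_0}$. Define
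$$S_1=\sum_{l\ge1}\frac1{k_{n_{l-1},n_l}},\qquad
S_2(x)=\sum_{l\ge1}\epsilon_{n_l}^2\,\tau_{n_{l-1},n_l}\big(|x|^2+\tau_{n_0,n_l}\big).$$

\begin{theorem}\label{th:upper}
In settings (F) and (I), for every grid and every $x\in\R^d$,
$$\hel(P_x,\hat Q_x)\le C(1+|x|^2)\sqrt{S_1},\qquad
\hel(P_x,Q_x)\le C(1+|x|^2)\sqrt{S_1}+C\sqrt{S_2(x)}.$$
\end{theorem}

\begin{theorem}\label{th:lower}
Assume (A5), and (F) or (I). For every $C_0$ there are $c,\tau_0,N_0>0$ such that, for $|x|\le C_0$ and $n_0\ge N_0$,
$$\tv(P_x,Q_x)\ge c\min\Big(1,\sqrt{S_1+S_2(x)}\Big)$$
in each of the following cases:
\begin{itemize}
\item[(a)] $t_{n_l}-t_{n_{l-1}}\le\tau_0$ for all $l$;
\item[(b)] $2/3<\beta<1$, and the grid is arbitrary;
\item[(c)] $H(\theta,\eta)=\mu(\theta-\theta^*)+\xi(\eta)$ in setting (I), and the grid is arbitrary.
\end{itemize}
\end{theorem}

In these cases both distances have the exact order $\min(1,\sqrt{S_1+S_2(x)})$. By (c), there is no $\beta$ and no late grid for which the upper bound can be improved over our class of algorithms.

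The lower bound does not extend to all skewed algorithms on all grids: Subsection \ref{ss:example} gives a counterexample in which the skewness averages out over a long gap. If the third moments vanish, Theorem \ref{th:upper} still applies, but we do not determine the exact order.

For a single transition we obtain the following improvement of \eqref{old}.

\begin{corollary}\label{co:one}
(i) In setting (F), fix $C_0,\tau_1>0$. For $|x|\le C_0$ and $t_j-t_N\ge\tau_1$,
$$\tv\big(P_{N,j}(x),Q_{N,j}(x)\big)\le C\begin{cases}N^{-\beta/2}&\text{if }0<\beta\le2/3\text{ or }\beta=1,\\ N^{-(1-\beta)}&\text{if }2/3<\beta<1.\end{cases}$$
For large $N$ the reverse inequality, with a constant $c>0$, always holds in the second case. It holds in the first case under (A5) if $t_j-t_N\le\tau_0$. With $\hat Q$ in place of $Q$, the upper bound is $CN^{-\beta/2}$ for all $\beta$.

(ii) In setting (I), let $\theta_0$ be deterministic and let $\pi$ be the Gaussian invariant law of $X$. Then $\hel(\mathcal L(U_n),\pi)\le C(n^{-\beta/2}+\epsilon_n)$.
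\end{corollary}

The bound \eqref{old} is stated in \cite{KMH} for all pairs of times. It should be read for times at a distance of order one, because a single step is not close to Gaussian. The term $(j-i)^{-1/2}$, which covers shorter gaps, also appears in \cite{KKM}.

\subsection{Strong approximations}\label{ss:strong}

Recall that $\tv(P_x,Q_x)$ is the smallest possible probability that versions of the two processes differ somewhere on the grid.

\begin{corollary}\label{co:grid}
In setting (F), let $|x|\le C_0$ and let $N=n_0<\dots<n_m$ satisfy $t_{n_l}-t_{n_{l-1}}\asymp1/m$. Then
$$\tv(P_x,Q_x)\le C\min\big(1,\;mN^{-\beta/2}+\epsilon_N\big).$$
Under (A5) the reverse inequality, with a constant $c>0$, holds for large $m$ and $N$. In particular, under (A5) the distance tends to zero as $N\to\infty$ if and only if $m=o(N^{\beta/2})$.
\end{corollary}

The next theorem concerns the whole future of the algorithm. It needs neither (F) nor (I).

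\begin{theorem}\label{th:couple}
Let $1/2<\beta\le1$. Suppose that $\theta_n\to\theta^*$ almost surely and that the eigenvalues of $\mathcal Dh(\theta^*)$ have real parts larger than $\bar\alpha$. Let $X$ be the stationary solution of \eqref{X} with $\bar\theta\equiv\theta^*$. If an infinite grid satisfies
\begin{equation}\label{sum}
\sum_{l\ge1}\frac1{n_l-n_{l-1}}<\infty,
\end{equation}
then $(\theta_n)$ and $X$ can be defined on one probability space so that, almost surely,
$$\theta_{n_l}=\theta^*+\sqrt{\gamma_{n_l}}\,X_{t_{n_l}}\quad\text{for all but finitely many }l.$$
Under (A5), condition \eqref{sum} is also necessary.
\end{theorem}

For skewed noise and $n_l=\lfloor(l+1)^a\rfloor$ with $a\ge1$, such a coupling exists exactly when $a>2$.

\subsection{The truncated algorithm}\label{ss:trunc}

Put $a_N=\ln(1/\gamma_{N+1})$. As long as $|V_r|\le a_N$, the truncated chain $(V_r)_{r\ge N}$ of \cite{KMH} obeys
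\begin{equation}\label{V}
\begin{split}
V_{r+1}=V_r&+\gamma_{r+1}\Big(\bar\alpha I-\int_0^1\mathcal Dh\big(\bar\theta_{t_r}+s\sqrt{\gamma_{N+1}}\,V_r\big)\dd s\Big)V_r\\
&-\sqrt{\gamma_{r+1}}\,\xi\big(\bar\theta_{t_r}+\sqrt{\gamma_r}\,V_r,\eta_{r+1}\big).
\end{split}
\end{equation}
Its definition outside this ball will not matter. Its drift already contains $\bar\alpha$, and for this chain the term $N^{-(1-\beta)}$ in \eqref{old} can be removed.

\begin{proposition}\label{pr:trunc}
In setting (F), let $N\le i<j$ and $t_j-t_N\le T$. If $|\E(X_t\mid X_{t_i}=x)|\le3a_N/4$ for $t_i\le t\le t_j$, in particular if $|x|\le ca_N$, then
$$\hel\big(\mathcal L(V_j\mid V_i=x),Q_{i,j}(x)\big)\le C(1+|x|^2)(j-i)^{-1/2}.$$
\end{proposition}

\subsection{Comparisons with the corrected diffusion}\label{ss:comp}

Theorem \ref{th:upper} follows from two estimates for a single transition. Both hold in settings (F) and (I).

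\begin{proposition}\label{pr:gauss}
With $\tau=\tau_{i,j}$,
$$\hel\big(\hat Q_{i,j}(x),Q_{i,j}(x)\big)\le C(\epsilon_j+\sqrt{\gamma_j})(\sqrt\tau|x|+\tau).$$
For $|x|\le C_0$ we also have $\tv(\hat Q_{i,j}(x),Q_{i,j}(x))\ge c\,\epsilon_j(\sqrt\tau|x|+\tau)$, where $c$ depends on $C_0$.
\end{proposition}

\begin{proposition}\label{pr:trans}
For all $x\in\R^d$ we have $\hel(P_{i,j}(x),\hat Q_{i,j}(x))\le C(1+|x|^2)k_{i,j}^{-1/2}$.
\end{proposition}

\subsection{A limit theorem for slowly varying random walks}\label{ss:walk}

A linear change of variables turns the algorithm into a random walk whose step depends weakly on its position. Proposition \ref{pr:trans} rests on a general theorem about such walks.

Let $n,L\ge1$ and $1\le\lambda\le\sqrt n$, and let $M\le n$ be an integer. Consider
$$Y_0=0,\qquad Y_{k+1}=Y_k+Z_k(Y_k,\eta_{k+1}),\qquad 0\le k<M.$$
Put $b_k(y)=\E Z_k(y,\eta)$ and $a_k(y)=\E Z_k(y,\eta)Z_k(y,\eta)^\top$. Let $\Sigma_k$ be symmetric matrices with $L^{-1}I\le\Sigma_k\le LI$. We assume the following for all $k,y,y'$.
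\begin{itemize}
\item[(B1)] For some function $\Lambda$ with $\E\Lambda(\eta)^4\le L$,
$$|Z_k(y,\eta)|\le\Lambda(\eta),\qquad |Z_k(y,\eta)-Z_k(y',\eta)|\le\Lambda(\eta)\min\big(|y-y'|/n,\;n^{-1/4}\big).$$
\item[(B2)] $|b_k(y)|\le L\min(n^{-1/2},\;\lambda/n+|y|^2/n^2)$ and $|a_k(0)-\Sigma_k|\le L\sqrt{\lambda/n}$.
\item[(B3)] The law of $Z_k(y,\eta)$ dominates $L^{-1}$ times Lebesgue measure on a ball of radius $1/L$. Its center $z_k$ does not depend on $y$, and $|z_k|\le L$.
\end{itemize}
Let $p_k$ be the law of $Y_k$, let $q_k=N(0,\Sigma_0+\dots+\Sigma_{k-1})$, and let $\mathsf P_k$ be the transition kernel from $Y_k$ to $Y_{k+1}$. Here and in Subsection \ref{ss:pfwalk}, constants depend only on $L$ and $d$.

\begin{theorem}\label{th:walk}
For $1\le k\le M$ we have $\hel(p_k,q_k)\le C\lambda k^{-1/2}$.
\end{theorem}

The proof uses three lemmas. Let $\kappa$ be the probability density proportional to $(1-|y|^2)_+^6$. For an integer $\ell\ge2$, let $K$ be the Markov kernel of convolution with $\ell^{-d/2}\kappa(\cdot/\sqrt\ell)$.

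\begin{lemma}\label{le:inv}
Let $z:\R^d\to\R^d$ be bounded by $a$ and Lipschitz with constant $a/n$. For $1\le k\le M$, the image of $q_k$ under $y\mapsto y+z(y)$ is within Hellinger distance $Cak^{-1/2}$ of $q_k$. Moreover, $\hel(q_k\mathsf P_k,q_{k+1})+\hel(q_k,q_{k+1})\le Ck^{-1/2}$ for $1\le k<M$.
\end{lemma}

\begin{lemma}\label{le:minor}
There are $\vartheta\in(0,1)$ and $\ell_0$ such that $\mathsf P_m\cdots\mathsf P_{m+\ell-1}\ge\vartheta K$ whenever $\ell\ge\ell_0$, $m+\ell\le M$, and $n$ is large enough in terms of $\ell$, $L$ and $d$.
\end{lemma}

\begin{lemma}\label{le:gain}
Let $\ell\le m\le M$ and $D\ge1$. If $\hel(p_k,q_k)\le D\lambda k^{-1/2}$ for $1\le k<m$, then
$$\hel^2(p_mK,q_mK)\le C\big(D^{-1}+\ell^{-1/4}\big)\,D^2\lambda^2/m .$$
\end{lemma}

For large $D$ and $\ell$, the constant in the conclusion of Lemma \ref{le:gain} is smaller than the one in its hypothesis. By Lemma \ref{le:minor}, a fixed fraction of the chain is smoothed by $K$ within $\ell$ steps, so part of this gain passes to the unsmoothed laws. By Lemma \ref{le:inv}, these steps cost only $O(\ell m^{-1/2})$. An induction then closes with a fixed $\ell$, and so no logarithm appears.

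Combining Lindeberg's replacement with an induction on the constant is an idea of Bergstr\"om and Bolthausen, see \cite{Bo}. Extracting a smooth component from the noise is also classical, see \cite{BC}. Here both are carried out in Hellinger distance. This is what allows us to add squared errors over a grid.

\section{Proofs}\label{s:proofs}

\subsection{Some bounds}

We write $\nu f=\int f\dd\nu$, and $\|f\|_\nu$ for the norm in $L^2(\nu)$. We use freely that $\hel$ is a metric, that it does not increase under a Markov kernel, and that $\hel^2$ is jointly convex. With $\Delta=\hel(\nu,\nu')$, the triangle and Cauchy-Schwarz inequalities give
\begin{equation}\label{H1}
\big|\|f\|_\nu-\|f\|_{\nu'}\big|\le\Delta\|f\|_\infty,\qquad
|\nu f-\nu'f|\le\Delta\big(2\|f\|_{\nu'}+\Delta\|f\|_\infty\big).
\end{equation}
The function $g=(\sqrt{\mathrm d\nu}-\sqrt{\mathrm d\nu'})/(\sqrt{\mathrm d\nu}+\sqrt{\mathrm d\nu'})$ satisfies
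\begin{equation}\label{H2}
|g|\le1,\qquad \nu g-\nu'g=\Delta^2,\qquad \|g\|_{\nu'}\le\Delta .
\end{equation}
Consider two Gaussian laws with means $w,w'$ and covariances $\Sigma,\Sigma'\asymp\tau I$. It is standard that
\begin{equation}\label{G}
c\min(1,\delta)\le\tv\le\hel\le C\delta,\qquad \delta=\tau^{-1/2}|w-w'|+\tau^{-1}|\Sigma-\Sigma'|.
\end{equation}
The upper bound follows from the formula for the relative entropy, and the lower bound from one-dimensional projections; see \cite{DMR}.

\begin{lemma}\label{le:smooth}
Let $G$ be convolution with a probability law that has $N(0,s^2I)$ or $s^{-d}\kappa(\cdot/s)$ as a convolution factor. For $|g|\le1$ put $u=Gg$ and $v=(Gg^2)^{1/2}$. Then $|u|\le v\le1$, the function $v$ is Lipschitz with constant $C/s$, and $|\nabla^ju|\le Cs^{-j}v$ for $j\le3$. The Taylor remainder
$$\mathcal R(y,z)=u(y+z)-u(y)-\nabla u(y)\cdot z-\tfrac12z^\top\nabla^2u(y)z$$
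satisfies
\begin{equation}\label{rem}
|\mathcal R(y,z)|+|z|\,|\nabla_z\mathcal R(y,z)|\le\frac{C|z|^3}{s^3}\int_0^1v(y+tz)\dd t\le\frac{C|z|^3}{s^3}\Big(v(y)+\frac{|z|}s\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be the density of the factor. In both cases $\int|\nabla^j\psi|^2/\psi\le Cs^{-2j}$ for $j\le3$. Put the derivatives on $\psi$ and apply the Cauchy-Schwarz inequality. This bounds $\nabla^ju$. The case $j=1$ also shows that $\hel(G(y,\cdot),G(y',\cdot))\le C|y-y'|/s$, so $v$ is Lipschitz by \eqref{H1}. Taylor's formula gives \eqref{rem}.
\end{proof}

We turn to the step sizes. By definition $\exp\int_{t_i}^{t_j}\alpha_t\dd t=\sqrt{\gamma_i/\gamma_j}$. On $[t_r,t_{r+1})$ we have $\alpha_t\asymp\epsilon_r$ if $\beta<1$, and $|\alpha_t-\bar\alpha|\le C/r$ if $\beta=1$. In particular $\alpha$ is bounded. Hence $\gamma_i\asymp\gamma_j$ when $t_j-t_i$ is bounded, and for all $i<j$
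$$k_{i,j}\asymp\tau_{i,j}/\gamma_j .$$
Let $\Phi(t,s)$ and $\hat\Phi(t,s)$ be the propagators of the linear equations with matrices $\bar\alpha I-J_t$ and $\alpha_tI-J_t$. Then
\begin{equation}\label{phi}
\hat\Phi(t,s)=\Phi(t,s)\exp\int_s^t(\alpha_u-\bar\alpha)\dd u .
\end{equation}
Put $\omega_r=\epsilon_r+\sqrt{\gamma_r}$. Let $\Psi$ be $\Phi$ or $\hat\Phi$, and let $w_r$ be any of the sequences $1$, $\sqrt{\gamma_r}$, $\omega_r$. Then
\begin{equation}\label{decay}
|\Psi(t_j,s)|\,w_r\le Cw_j\,e^{-c(t_j-s)}\qquad\text{for }t_r\le s\le t_{r+1}\le t_j .
\end{equation}
In setting (F) this is immediate. In setting (I) we have $|e^{-t\mathcal Dh(\theta^*)}|\le Ce^{-\mu t}$. Since $\alpha_t\to\bar\alpha$, for every $\delta>0$
$$|\Psi(t_j,s)|\le C_\delta e^{(\bar\alpha+\delta-\mu)(t_j-s)},\qquad w_r/w_j\le C_\delta e^{(\bar\alpha+\delta)(t_j-s)}.$$
For $\beta<1$ the second bound uses $\epsilon_r\asymp\gamma_r^{(1-\beta)/\beta}$ and $\bar\alpha=0$. Now \eqref{decay} follows from $\mu>2\bar\alpha$.

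\begin{lemma}\label{le:dyn}
If $\sqrt{\gamma_r}|U_r|\le\rho$, then
\begin{equation}\label{dyn}
U_{r+1}=\hat\Phi(t_{r+1},t_r)U_r+\gamma_{r+1}e_r(U_r)-\sqrt{\gamma_{r+1}}\,\xi(\bar\theta_{t_r}+\sqrt{\gamma_r}U_r,\eta_{r+1}).
\end{equation}
On this ball $e_r$ is Lipschitz with constant $C$, and $|e_r(u)|\le C\sqrt{\gamma_r}(1+|u|^2)$. In setting (I), equation \eqref{dyn} and the last bound hold on all of $\R^d$, and
\begin{equation}\label{mom}
\E(|U_r|^4\mid U_i=x)\le C(1+|x|^4),\qquad r\ge i .
\end{equation}
For \eqref{mom} it suffices that $\mu>\bar\alpha$.
\end{lemma}

\begin{proof}
By \eqref{RM}, equation \eqref{dyn} holds with
\begin{align*}
\gamma_{r+1}^{3/2}e_r(u)={}&\big[\bar\theta_{t_r}-\gamma_{r+1}h(\bar\theta_{t_r})-\bar\theta_{t_{r+1}}\big]
+\big[\sqrt{\gamma_r}(I-\gamma_{r+1}J_{t_r})-\sqrt{\gamma_{r+1}}\hat\Phi(t_{r+1},t_r)\big]u\\
&-\gamma_{r+1}\big[h(\bar\theta_{t_r}+\sqrt{\gamma_r}u)-h(\bar\theta_{t_r})-\sqrt{\gamma_r}J_{t_r}u\big].
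\end{align*}
The three brackets are $O(\gamma_r^2)$, $O(\gamma_r^{5/2})$ and $O(\gamma_r|u|^2)$, and the last has derivative $O(\gamma_r|u|)$. In setting (I) the function $h$ grows at most linearly, so the last bracket is $O(\gamma_r|u|^2)$ for all $u$.

For \eqref{mom} put $y=\theta-\theta^*$ and $\gamma=\gamma_{r+1}$. Expanding the fourth power gives
$$\E|y-\gamma H(\theta,\eta)|_*^4\le(1-4\mu\gamma+C\gamma^2)|y|_*^4+C\gamma^2|y|_*^2+C\gamma^4 .$$
Divide by $\gamma^2$, and use $(\gamma_r/\gamma)^2=e^{4\alpha_{t_r}\gamma}$ and $\mu>\bar\alpha$. For large $r$ we get $\E(|U_{r+1}|_*^4\mid U_r)\le(1-c\gamma)|U_r|_*^4+C\gamma$. The finitely many other steps only change the constant.
\end{proof}

\subsection{Proof of Theorem \ref{th:walk}}\label{ss:pfwalk}

By (B1) and (B2), $a_k$ is Lipschitz with constant $C/n$, and
\begin{equation}\label{abound}
|a_k(y)-\Sigma_k|\le C\min\big(n^{-1/4},\;\lambda n^{-1/2}+|y|/n\big).
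\end{equation}
The drift accumulated in $k$ steps is at most $L\sqrt k$. Thus Burkholder's inequality gives
\begin{equation}\label{Ymom}
\E\max_{l\le k}|Y_l|^4\le Ck^2 .
\end{equation}
The same bound holds for the increments of the chain started at any time and point.

\begin{proof}[Proof of Lemma \ref{le:inv}]
We may assume $a\le\sqrt k/2$. Then $F(y)=y+z(y)$ is a bi-Lipschitz bijection. So the distance in question is the distance between the densities $q_k$ and $(q_k\circ F)|\det\nabla F|=q_ke^\psi$. Since $q_k$ has covariance $\asymp kI$ and $|\ln\det\nabla F|\le Ca/n$ almost everywhere,
$$|\psi(y)|\le Cak^{-1/2}\big(1+|y|k^{-1/2}\big).$$
Hence $\int(e^{\psi/2}-1)^2\dd q_k\le\int\psi^2e^{|\psi|}\dd q_k\le Ca^2/k$. For the last assertion, apply this with $z=Z_k(\cdot,\eta)$ and with a constant $z$ drawn from $N(0,\Sigma_k)$, and use convexity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:minor}]
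Start the chain from $Y_m=y$ and put
$$S=\sum_{k=m}^{m+\ell-2}\big(Z_k(0,\eta_{k+1})-b_k(0)\big).$$
By (B1) and (B2), $\E|Y_{m+\ell-1}-y-S|\le C\ell n^{-1/4}$.

By (B3), the $k$th summand has the law of $I_kO_k+\zeta_k$. Here $I_k$ is Bernoulli with a parameter $p=p(L,d)>0$, the vector $O_k$ is uniform on the centered ball of radius $1/L$ and independent of $(I_k,\zeta_k)$, and $\E\zeta_k=0$, $\E|\zeta_k|^2\le C$. The triples are independent for different $k$. For large $\ell$, with probability at least $1/2$ we have both $\sum I_k\ge p\ell/2$ and $|\sum\zeta_k|\le C\sqrt\ell$. Condition on all $(I_k,\zeta_k)$. The densities of normalized sums of the $O_k$ converge uniformly to a Gaussian density \cite[Theorem 19.1]{BRao}. So, for $\ell\ge\ell_0$, the law of $S$ dominates $c\ell^{-d/2}$ times Lebesgue measure on $\{|w|\le2\sqrt\ell\}$.

Now apply (B3) to the last step. The law of $Y_{m+\ell}-y$ dominates the measure with density
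$$w\mapsto L^{-1}\PP\big(|Y_{m+\ell-1}-y+z_{m+\ell-1}-w|<1/L\big).$$
For $|w|\le\sqrt\ell$ and large $\ell_0$ this is at least
$$L^{-1}\PP\big(|S+z_{m+\ell-1}-w|<1/(2L)\big)-C\ell n^{-1/4}\ge c\ell^{-d/2}-C\ell n^{-1/4}.$$
The lemma follows, because $\kappa$ is bounded and supported in the unit ball.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:gain}]
Put $\Delta=\hel(p_mK,q_mK)$, $\delta=\lambda m^{-1/2}$ and $\Theta=\Delta+D\delta$. Take $g$ as in \eqref{H2} for $\nu=p_mK$ and $\nu'=q_mK$. Let $\Gamma_k$ be convolution with $N(0,\Sigma_k)$. For $0\le k<m$ put
$$G_k=\Gamma_{k+1}\cdots\Gamma_{m-1}K,\quad u_k=G_kg,\quad v_k=(G_kg^2)^{1/2},\quad s_k=(m-k+\ell)^{1/2}.$$
Lemma \ref{le:smooth} applies to $G_k$ with $s=cs_k$. Denote the Taylor remainder of $u_k$ by $\mathcal R_k$. Telescoping gives
\begin{equation}\label{tele}
\Delta^2=\sum_{k=0}^{m-1}p_k(\mathsf P_k-\Gamma_k)u_k=\sum_{k=0}^{m-1}p_k\big(b_k\cdot\nabla u_k+f_k+r_k\big),
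\end{equation}
where, with $N_k\sim N(0,\Sigma_k)$,
$$f_k=\tfrac12\operatorname{tr}\big((a_k-\Sigma_k)\nabla^2u_k\big),\qquad r_k(y)=\E\mathcal R_k(y,Z_k(y,\eta))-\E\mathcal R_k(y,N_k).$$
We have $\|v_k\|_{q_{k+1}}=\|g\|_{q_mK}\le\Delta$. By \eqref{H1}, Lemma \ref{le:inv} and the hypothesis,
$$\|v_k\|_{q_k}+\|v_k\|_{p_k}\le C\Theta_k,\qquad \Theta_k=\Delta+D\lambda(k+1)^{-1/2}.$$
For $k=0$ this holds simply because $v_0\le1$. By (B2), \eqref{abound} and \eqref{Ymom},
$$\|b_k\|_{p_k}\le C\lambda/m,\qquad \|a_k-\Sigma_k\|_{p_k}\le C\delta .$$

\emph{Step 1: the terms with $k<m/2$.} Here $s_k^2\ge m/2$, and \eqref{rem} gives $|r_k|\le Cm^{-3/2}(v_k+m^{-1/2})$. By the Cauchy-Schwarz inequality, the $k$th term of \eqref{tele} is at most $C\delta\Theta_k/m$. These terms sum to at most $C\delta\Theta$.

From now on let $k\ge m/2$, so that $\Theta_k\le C\Theta$. For $z$ as in Lemma \ref{le:inv}, that lemma and \eqref{H1} give
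\begin{equation}\label{shift}
\|v_k(\cdot+z(\cdot))\|_{q_k}\le C(\Theta+am^{-1/2})\le C(1+a)\Theta .
\end{equation}
We will use the bounds $\sum_ks_k^{-1}\le2\sqrt m$, $\sum_ks_k^{-3}\le C$ and $\sum_ks_k^{-5/2}\le C\ell^{-1/4}$.

\emph{Step 2: the drift.} We have $|p_k(b_k\cdot\nabla u_k)|\le C(\lambda/m)s_k^{-1}\Theta$. The sum over $k$ is at most $C\delta\Theta$.

\emph{Step 3: $f_k$ and $r_k$ under the Gaussian law.} One integration by parts and \eqref{abound} give
$$|q_kf_k|\le C\int\Big(\frac1n+|a_k(y)-\Sigma_k|\frac{|y|}k\Big)|\nabla u_k(y)|\,q_k(\mathrm dy)\le C\frac\lambda m s_k^{-1}\Theta .$$
For a fixed vector $z$, the integral $\int\mathcal R_k(y,z)q_k(\mathrm dy)$ is the second order Taylor remainder at $0$ of $F(z)=\int u_k(y+z)q_k(\mathrm dy)$. Putting the derivatives on $q_k$ and using \eqref{shift}, we get
$$|\nabla^3F(z)|\le Ck^{-3/2}\|v_k(\cdot+z)\|_{q_k}\le Cm^{-3/2}(1+|z|)\Theta .$$
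So the $q_k$-integrals of $\E\mathcal R_k(\cdot,Z_k(0,\eta))$ and $\E\mathcal R_k(\cdot,N_k)$ are $O(m^{-3/2}\Theta)$.

Next put $z_\sigma(y)=(1-\sigma)Z_k(0,\eta)+\sigma Z_k(y,\eta)$. By \eqref{rem} and (B1),
$$\big|\mathcal R_k(y,Z_k(y,\eta))-\mathcal R_k(y,Z_k(0,\eta))\big|\le C\frac{\Lambda(\eta)^3|y|}{s_k^3\,n}\int_0^1\!\!\int_0^1v_k(y+tz_\sigma(y))\dd t\dd\sigma .$$
Apply the Cauchy-Schwarz inequality in $y$ and then \eqref{shift} with $a=\Lambda(\eta)$. The $q_k$-integral of the right side is at most $Cs_k^{-3}m^{-1/2}\Lambda^3(1+\Lambda)\Theta$. Since $\E\Lambda^4\le L$,
$$|q_kr_k|\le C\big(m^{-3/2}+m^{-1/2}s_k^{-3}\big)\Theta .$$
Altogether, $\sum_{k\ge m/2}|q_k(f_k+r_k)|\le C\delta\Theta$.

\emph{Step 4: the change from $q_k$ to $p_k$.} Since $s_k^2\le2n$, \eqref{abound} gives $|f_k|\le Cs_k^{-5/2}v_k$. By \eqref{rem}, Minkowski's inequality and \eqref{shift}, we have $\|r_k\|_\infty\le Cs_k^{-3}$ and $\|r_k\|_{q_k}\le Cs_k^{-3}\Theta$. As $\hel(p_k,q_k)\le CD\delta\le C\Theta$, inequality \eqref{H1} yields
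$$|(p_k-q_k)(f_k+r_k)|\le CD\delta\,s_k^{-5/2}\Theta .$$
The sum over $k$ is at most $CD\ell^{-1/4}\delta\Theta$.

Put $\chi=D^{-1}+\ell^{-1/4}\le2$. The four steps give $\Delta^2\le C\chi D\delta(\Delta+D\delta)$. Therefore $\Delta^2\le C\chi D^2\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:walk}]
Fix $\ell\ge\ell_0$ so large that the factor $C(D^{-1}+\ell^{-1/4})$ in Lemma \ref{le:gain} is at most $1/2$ for all large $D$. We show by induction on $k$ that $\hel(p_k,q_k)\le D\lambda k^{-1/2}$, for a sufficiently large $D=D(L,d)$. This is trivial for $k\le D^2/2$.

Let $k>D^2/2$ and $m=k-\ell$. If $D$ is large, then $m\ge\ell$, the number $n\ge k$ is large enough for Lemma \ref{le:minor}, and $(1-\vartheta/2)^{1/2}(k/m)^{1/2}\le1-\vartheta/8$. Write
$$\mathsf P=\mathsf P_m\cdots\mathsf P_{k-1}=\vartheta K+(1-\vartheta)\mathsf P'$$
with a Markov kernel $\mathsf P'$. By convexity, Lemma \ref{le:gain} and the induction hypothesis,
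$$\hel^2(p_k,q_m\mathsf P)\le\vartheta\,\hel^2(p_mK,q_mK)+(1-\vartheta)\,\hel^2(p_m,q_m)\le(1-\vartheta/2)D^2\lambda^2/m .$$
Lemma \ref{le:inv}, applied $\ell$ times, gives $\hel(q_m\mathsf P,q_k)\le C\ell k^{-1/2}$. Hence
$$\hel(p_k,q_k)\le\big((1-\vartheta/8)D\lambda+C\ell\big)k^{-1/2}.$$
This is at most $D\lambda k^{-1/2}$ if $D\ge8C\ell/\vartheta$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:gauss}}

The two laws are Gaussian, with mean $\Psi(t_j,t_i)x$ and covariance $\int_{t_i}^{t_j}\Psi(t_j,s)R(\bar\theta_s)\Psi(t_j,s)^\top\dd s$, where $\Psi=\hat\Phi$ or $\Phi$. Both covariances are $\asymp\tau I$. By \eqref{phi}, \eqref{decay} and $|e^y-1|\le|y|\max(1,e^y)$,
$$|\hat\Phi(t_j,s)-\Phi(t_j,s)|\le C\omega_j(t_j-s)e^{-c(t_j-s)}.$$
So the means differ by at most $C\omega_j\tau|x|$, and the covariances by at most $C\omega_j\tau^2$. The upper bound follows from \eqref{G}.

For the lower bound we may assume $\beta<1$. The scalar factor in \eqref{phi} is then at least $1+c\epsilon_j(t-s)$ for $t\le t_j$. So the difference of the covariances is at least $c\epsilon_j\tau^2I$. If $t_j-t_i\le1$, the means differ by at least $c\epsilon_j\tau|x|$. Otherwise $\tau=1$, and the covariances alone suffice because $|x|\le C_0$. Apply \eqref{G} again. \hfill$\square$

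\subsection{Proofs of Propositions \ref{pr:trans} and \ref{pr:trunc}}\label{ss:pftrans}

Put $\lambda=1+|x|^2$.

\begin{proof}[Proof of Proposition \ref{pr:trans} in setting (F)]
Write $\gamma=\gamma_i$. We prove the proposition together with the bound
\begin{equation}\label{tmom}
\E\big(\min(|U_j|^4,\gamma^{-1})\mid U_i=x\big)\le C\lambda^2 .
\end{equation}
Since $j-i\le C/\gamma$, both claims are trivial unless $\lambda\sqrt\gamma$ is below a small constant. We assume that it is.

Let $\Pi$ be the projection onto the centered ball of radius $\gamma^{-1/4}$. Define $\tilde U$ by $\tilde U_i=x$ and the recursion \eqref{dyn}, with $\Pi\tilde U_r$ in place of $\tilde U_r$ inside $e_r$ and $\xi$. Then $\tilde U=U$ up to and including the first exit from the ball. Put $M=j-i$, $n=T/\gamma_j\asymp1/\gamma$ and
$$Y_k=\gamma^{-1/2}\big(\hat\Phi(t_i,t_{i+k})\tilde U_{i+k}-x\big).$$
Then $M\le n$ and $\lambda\le\sqrt n$. With $r=i+k$ and $u=\Pi\big(\hat\Phi(t_r,t_i)(x+\sqrt\gamma\,y)\big)$, the step of $Y$ is
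$$Z_k(y,\eta)=\gamma^{-1/2}\hat\Phi(t_i,t_{r+1})\big[\gamma_{r+1}e_r(u)-\sqrt{\gamma_{r+1}}\,\xi(\bar\theta_{t_r}+\sqrt{\gamma_r}u,\eta)\big].$$
We take
$$\Sigma_k=\gamma^{-1}\int_{t_r}^{t_{r+1}}\hat\Phi(t_i,s)R(\bar\theta_s)\hat\Phi(t_i,s)^\top\dd s\asymp I$$
and check the hypotheses of Theorem \ref{th:walk}.

As a function of $u$, the step is bounded by $C(1+\Lambda(\eta))$ and Lipschitz with constant $C(1+\Lambda(\eta))\sqrt\gamma$. Also $|u-u'|\le\min(C\sqrt\gamma|y-y'|,2\gamma^{-1/4})$. This gives (B1).

Next, $|b_k(y)|\le C\gamma(1+|u|^2)$ and $|u|^2\le\min(\gamma^{-1/2},C|x|^2+C\gamma|y|^2)$. Since $R$ is Lipschitz, $|a_k(0)-\Sigma_k|\le C(\gamma+\sqrt\gamma|x|)$. This gives (B2).

Finally, the step is the image of $\xi$ under a matrix that does not depend on $y$ and is bounded together with its inverse, shifted by $b_k(y)=O(\sqrt\gamma)$. So (B3) follows from (A4) with a smaller ball.

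The affine map that sends $Y_M$ to $\tilde U_j$ sends $q_M$ to $\hat Q_{i,j}(x)$. By Theorem \ref{th:walk}, the law of $\tilde U_j$ is therefore within Hellinger distance $C\lambda M^{-1/2}$ of $\hat Q_{i,j}(x)$. By \eqref{Ymom} and Markov's inequality,
\begin{equation}\label{exit}
\E\max_{i\le r\le j}|\tilde U_r|^4\le C\lambda^2,\qquad \PP(U_j\ne\tilde U_j)\le C\lambda^2\gamma\le C\lambda^2/M .
\end{equation}
The proposition follows from $\hel^2\le2\tv$. Also $\min(|U_j|^4,\gamma^{-1})\le\max_r|\tilde U_r|^4$, which gives \eqref{tmom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:trunc}]
The recursion \eqref{V} has the form \eqref{dyn}, with $\Phi$ in place of $\hat\Phi$ and with the same bounds on $e_r$. Repeat the last proof with $\Phi$, and with the radius $a_N\le\gamma^{-1/4}$. Only the probability of leaving the ball needs a new estimate.

By the assumption on $x$, an exit implies $\max_k|Y_k|\ge2b$, where $b=ca_N\sqrt n$. For all $k$ we have $\E(|Y_M-Y_k|\mid Y_k)\le C\sqrt n$, and this is at most $b/2$ when $\gamma$ is small. The Markov property at the first time with $|Y_k|\ge2b$, followed by \eqref{H1}, gives
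$$\PP\big(\max_k|Y_k|\ge2b\big)\le2p_M(|y|\ge b)\le4q_M(|y|\ge b)+4\hel^2(p_M,q_M).$$
The right side is at most $Ce^{-ca_N^2}+C\lambda^2/M\le C\lambda^2/M$.
\end{proof}

For long gaps we need a bound for independent summands of unequal size.

\begin{lemma}\label{le:lind}
Let $\zeta_1,\zeta_2,\dots$ be finitely many independent centered vectors, and let $G$ be an independent Gaussian vector with covariance at least $cI$. Put $L_p=\sum_r\E|\zeta_r|^p$. The law of $G+\sum_r\zeta_r$ is within Hellinger distance $C(L_3+\sqrt{L_4})$ of the Gaussian law with the same mean and covariance.
\end{lemma}

\begin{proof}
Let $N_r$ be independent centered Gaussian vectors with the covariances of the $\zeta_r$. Let $\nu_s$ be the law of $G+\sum_{r\le s}\zeta_r+\sum_{r>s}N_r$. Put $\Delta=\max_s\hel(\nu_s,\nu_0)$, and take $g$ as in \eqref{H2} for a maximizing pair $(\nu_s,\nu_0)$. By \eqref{H1}, $\|g\|_{\nu_r}\le2\Delta$ for all $r$.

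Put $v(y)=(\E g^2(y+G))^{1/2}$ and $T_r=\sum_{r'<r}\zeta_{r'}+\sum_{r'>r}N_{r'}$. By Lemma \ref{le:smooth},
$$\E v(T_r)\le\E v(T_r+\zeta_r)+C\E|\zeta_r|\le2\Delta+C\E|\zeta_r| .$$
The first two moments of $\zeta_r$ and $N_r$ agree, and $\E|N_r|^p\le C\E|\zeta_r|^p$ for $p=3,4$. So \eqref{rem} gives $|\nu_rg-\nu_{r-1}g|\le C(\Delta\E|\zeta_r|^3+\E|\zeta_r|^4)$. Summing over $r$ yields $\Delta^2\le C(\Delta L_3+L_4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:trans} in setting (I)]
By the case already treated, we may assume that $t_j-t_i>2$ and that $j$ is large. We need the bound $C\lambda\sqrt{\gamma_j}$. Choose $l$ with $1\le t_j-t_l\le2$. Apply the finite horizon bound from $l$ to $j$, convexity and \eqref{mom}. They show that $P_{i,j}(x)$ is within Hellinger distance $C\lambda\sqrt{\gamma_j}$ of the law of $\hat\Phi(t_j,t_l)U_l+G$. Here $G\sim\hat Q_{l,j}(0)$ is independent of the innovations and has covariance $\asymp I$.

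Iterating \eqref{dyn} gives
\begin{equation}\label{lin}
\hat\Phi(t_j,t_l)U_l=\hat\Phi(t_j,t_i)x+\sum_{r=i}^{l-1}\zeta_r+\mathcal E,\qquad
\zeta_r=-\sqrt{\gamma_{r+1}}\,\hat\Phi(t_j,t_{r+1})\,\xi(\bar\theta_{t_r},\eta_{r+1}),
\end{equation}
where
$$\mathcal E=\sum_{r=i}^{l-1}\hat\Phi(t_j,t_{r+1})\Big[\gamma_{r+1}e_r(U_r)-\sqrt{\gamma_{r+1}}\big(\xi(\bar\theta_{t_r}+\sqrt{\gamma_r}U_r,\eta_{r+1})-\xi(\bar\theta_{t_r},\eta_{r+1})\big)\Big].$$
By (A2) and (I), $\E|\xi(\theta,\eta)-\xi(\theta^*,\eta)|^2\le C|\theta-\theta^*|^2$ for all $\theta$. Hence, by \eqref{mom}, both $e_r(U_r)$ and the difference of the noise terms have $L^2$ norm at most $C\lambda\sqrt{\gamma_r}$. The noise terms are martingale differences. So \eqref{decay} gives
\begin{equation}\label{err}
(\E|\mathcal E|^2)^{1/2}\le C\lambda\sqrt{\gamma_j\tau_{i,j}} .
\end{equation}
Condition on the innovations, and use \eqref{G} and convexity. This shows that dropping $\mathcal E$ costs at most $C\lambda\sqrt{\gamma_j}$ in Hellinger distance.

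By \eqref{decay}, $L_3\le C\sqrt{\gamma_j}$ and $L_4\le C\gamma_j$. Lemma \ref{le:lind} replaces the remaining law by a Gaussian law at the cost $C\sqrt{\gamma_j}$. This Gaussian law has the same mean as $\hat Q_{i,j}(x)$. The two covariances differ by the error of a Riemann sum, which is at most $C\sum_r\gamma_{r+1}^2|\hat\Phi(t_j,t_{r+1})|^2\le C\gamma_j$. We conclude by \eqref{G}.
\end{proof}

\subsection{Proofs of Theorem \ref{th:upper} and Theorem \ref{th:lower}}

Let $P$ and $Q$ be the laws of two Markov chains $(z_l)_{l\ge0}$ in $\R^d$, with kernels $P^l$ and $Q^l$ from $z_{l-1}$ to $z_l$. If the initial laws agree, then
\begin{equation}\label{chain}
\hel^2(P,Q)\le\frac12\sum_{l\ge1}(\E_P+\E_Q)\,\hel^2\big(P^l(z_{l-1}),Q^l(z_{l-1})\big).
\end{equation}
This inequality is from \cite{Cl} and is also used in \cite{KMH}. To see it, let $P'$ and $Q'$ be the laws of $(z_0,\dots,z_{l-1})$. Adding the coordinate $z_l$ increases $\hel^2$ by exactly $\int\hel^2(P^l,Q^l)\sqrt{\mathrm dP'\mathrm dQ'}$, and $2\sqrt{\mathrm dP'\mathrm dQ'}\le\mathrm dP'+\mathrm dQ'$. For infinite chains, $\hel$ and $\tv$ are the limits of their values on initial segments.

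\begin{proof}[Proof of Theorem \ref{th:upper}]
Write $k_l=k_{n_{l-1},n_l}$ and $\tau_l=\tau_{n_{l-1},n_l}$. Apply \eqref{chain} to $P_x$ and $\hat Q_x$. By Proposition \ref{pr:trans}, the $l$th integrand is at most $Ck_l^{-1}\min(k_l,1+|z_{l-1}|^4)$. The expectation of this minimum is at most $C(1+|x|^4)$. Under $\hat Q_x$ this is a Gaussian moment bound. Under $P_x$ it follows from \eqref{mom} in setting (I), and from \eqref{tmom} and $k_l\le C/\gamma_{n_0}$ in setting (F). This proves the first inequality.

Now apply \eqref{chain} to $\hat Q_x$ and $Q_x$. Under both laws, $\E|z_{l-1}|^2\le C(|x|^2+\tau_{n_0,n_l})$. Proposition \ref{pr:gauss} and the bound $\gamma_{n_l}\tau_l\le C/k_l$ give
$$\hel^2(\hat Q_x,Q_x)\le CS_2(x)+C(1+|x|^2)S_1 .$$
The second inequality follows.
\end{proof}

For the lower bound we need a converse to \eqref{chain}. For product measures the following lemma is due to Kontorovich \cite{Ko}. The complex product in the proof is familiar from McLeish's central limit theorem \cite{McL}.

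\begin{lemma}\label{le:tensor}
Let the initial laws of $P$ and $Q$ be arbitrary, and let $a_l\ge0$. Suppose that, for every $l$, the event $\tv(P^l(z_{l-1}),Q^l(z_{l-1}))\ge a_l$ has $Q$-probability at least $1/2$. Then
$$\tv(P,Q)\ge\tfrac1{120}\min(1,\sigma),\qquad \sigma^2=\sum_la_l^2 .$$
\end{lemma}

\begin{proof}
We may assume that there are finitely many steps $m$, that $\sigma>0$, and that $\tv(P,Q)\le1/25$. Choose measurable functions $\phi_l(z,z')$ with $|\phi_l|\le1$ and
$$P^l(z)\phi_l(z,\cdot)=0,\qquad Q^l(z)\phi_l(z,\cdot)=\psi_l(z):=\min\big(a_l,\tv(P^l(z),Q^l(z))\big).$$
A multiple of the centered indicator of the set where $Q^l(z)$ has the larger density will do. Put
$$F_l=\prod_{r\le l}\Big(1+\frac{\ii\,a_r}{10\sigma}\phi_r(z_{r-1},z_r)\Big).$$
Then $|F_l|^2\le e^{1/100}$ and $\E_PF_l=1$, so $\E_P|F_l-1|^2\le e^{1/100}-1$. It follows that $\E_Q|F_l-1|\le0.11+3\tv(P,Q)\le1/4$. Since $0\le\psi_l\le a_l$ and $\E_Q\psi_l(z_{l-1})\ge a_l/2$, the real part of $\E_Q[F_{l-1}\psi_l(z_{l-1})]$ is at least $a_l/4$. Therefore
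\[
3\tv(P,Q)\ge|\E_QF_m-1|=\frac1{10\sigma}\Big|\sum_la_l\,\E_Q[F_{l-1}\psi_l(z_{l-1})]\Big|\ge\frac\sigma{40}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:low}
Assume (A5). For every $C_1$ there are $c,\tau_0,N_0>0$ with the following property. Let $|x|\le C_1$ and $N_0\le i<j$. If $t_j-t_i\le\tau_0$, or if we are in case (b) or (c) of Theorem \ref{th:lower}, then, with $k=k_{i,j}$ and $\tau=\tau_{i,j}$,
$$\tv\big(P_{i,j}(x),Q_{i,j}(x)\big)\ge c\big(k^{-1/2}+\epsilon_j(\sqrt\tau|x|+\tau)\big).$$
\end{lemma}

\begin{proof}
Call the left side $\delta$. Propositions \ref{pr:gauss} and \ref{pr:trans} give, without (A5),
\begin{equation}\label{low1}
\delta\ge c\,\epsilon_j(\sqrt\tau|x|+\tau)-Ck^{-1/2}.
\end{equation}
So it suffices to prove that $\delta\ge ck^{-1/2}$.

We first consider independent centered real variables $\chi_r$ with
\begin{equation}\label{cum}
\sigma^2=\sum_r\E\chi_r^2\le C,\qquad \kappa_3=\sum_r\E\chi_r^3\asymp k^{-1/2},\qquad \sum_r\E\chi_r^4\le C/k .
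\end{equation}
For a characteristic function $\varphi$ put $\mathcal I(\varphi)=\operatorname{Im}\big(\varphi(2s)\overline{\varphi(s)}{}^{\,2}\big)$. This quantity is invariant under shifts of the law and vanishes for Gaussian laws. Also, $|\mathcal I(\varphi)-\mathcal I(\tilde\varphi)|\le3\max_{t\in\{s,2s\}}|\varphi(t)-\tilde\varphi(t)|$. Let $\varphi_0$ be the characteristic function of $\sum_r\chi_r$. Expanding the logarithm of each factor gives, for small $s$,
$$\varphi_0(2s)\overline{\varphi_0(s)}{}^{\,2}=\exp\big(-3\sigma^2s^2-\ii\kappa_3s^3+O(s^4/k)\big).$$
Hence, for a fixed small $s>0$ and uniformly in $k\ge1$,
\begin{equation}\label{low2}
|\mathcal I(\varphi_0)|\ge ck^{-1/2}.
\end{equation}

Let $t_j-t_i\le\tau_0\le1$. The derivation of \eqref{lin} and \eqref{err} applies to the chain $\tilde U$ of Subsection \ref{ss:pftrans}, with $l=j$ and with \eqref{exit} in place of \eqref{mom}. Put $\chi_r=-\tau^{-1/2}\langle\mathbf e,\zeta_r\rangle$. Since $\hat\Phi(t_j,t_{r+1})=I+O(\tau_0)$, assumption (A5) gives \eqref{cum} for small $\tau_0$, with constants independent of $\tau_0$. By \eqref{err} and \eqref{exit}, the characteristic function of
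$$-\tau^{-1/2}\big\langle\mathbf e,\,U_j-\hat\Phi(t_j,t_i)x\big\rangle$$
is within $C\sqrt{\gamma_j}$ of $\varphi_0$ at $s$ and $2s$. It is within $2\delta$ of a Gaussian characteristic function. So \eqref{low2} gives
$$ck^{-1/2}\le6\delta+C\sqrt{\gamma_j}\le6\delta+C\sqrt{\tau_0/k}.$$
This proves the claim when $\tau_0$ is small enough.

In case (b) it remains to treat $t_j-t_i>\tau_0$. Then $k^{-1/2}\asymp\sqrt{\gamma_j}=o(\epsilon_j)$, and \eqref{low1} suffices.

In case (c), $U_j$ equals a constant minus $\sum_{r=i+1}^jw_r\xi(\eta_r)$, where
$$w_r=\gamma_r\gamma_j^{-1/2}\prod_{l=r+1}^j(1-\mu\gamma_l).$$
For large $N_0$ we have $0<w_r\le\sqrt{\gamma_r}|\hat\Phi(t_j,t_r)|$. By \eqref{decay}, $w_r\le C\sqrt{\gamma_j}$ and $\sum_rw_r^2\le C\tau$. Moreover $w_r\ge c\sqrt{\gamma_j}$ when $t_j-t_r\le1$, and there are at least $ck$ such indices. So \eqref{cum} holds for $\chi_r=\tau^{-1/2}w_r\langle\mathbf e,\xi(\eta_r)\rangle$, and \eqref{low2} gives $6\delta\ge ck^{-1/2}$.
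\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Put $\sigma_l=\min(1,t_{n_{l-1}}-t_{n_0})$. Under $Q_x$, the vector $z_{l-1}$ is Gaussian with a bounded mean and with covariance $\asymp\sigma_lI$. If $\sigma_l<1$, its mean has norm $\asymp|x|$. Hence, for suitable $c$ and $C_1$,
$$Q_x\big(c(|x|^2+\sigma_l)\le|z_{l-1}|^2\le C_1^2\big)\ge1/2 .$$
For the lower inequality, use Chebyshev's inequality if $|x|^2/\sigma_l$ is large, and the bound on the Gaussian density otherwise. With $k_l$ and $\tau_l$ as above, we have $\sigma_l+\tau_l\ge\tau_{n_0,n_l}$. By Lemma \ref{le:low}, the hypothesis of Lemma \ref{le:tensor} therefore holds with
$$a_l^2=c\big(k_l^{-1}+\epsilon_{n_l}^2\tau_l(|x|^2+\tau_{n_0,n_l})\big).$$
These numbers sum to $c(S_1+S_2(x))$.
\end{proof}

\subsection{Proofs of Corollaries \ref{co:one} and \ref{co:grid}}

In Corollary \ref{co:one}(i) we have $S_1\asymp N^{-\beta}$ and $S_2(x)\asymp\epsilon_N^2$. The assertions follow from Theorems \ref{th:upper} and \ref{th:lower} and, for $2/3<\beta<1$, from \eqref{low1}.

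For part (ii), apply Theorem \ref{th:upper} to the grid $\{1,n\}$. By \eqref{decay}, $|\Phi(t_n,t_1)|\le C\sqrt{\gamma_n}$. So \eqref{G} gives $\hel(Q_{1,n}(x),\pi)\le C(1+|x|)\sqrt{\gamma_n}$. Now average over $x=U_1$, which has four moments, and use convexity.

In Corollary \ref{co:grid} we have $k_l\asymp N^\beta/m$. Thus $S_1\asymp m^2N^{-\beta}$ and $S_2(x)\asymp\epsilon_N^2$. Theorem \ref{th:upper} gives the upper bound, and Theorem \ref{th:lower}(a) gives the lower bound for large $m$. \hfill$\square$

\subsection{Proof of Theorem \ref{th:couple}}

Let $\delta_L$ be the total variation distance between the laws of $(U_{n_l})_{l\ge L}$ and $(X_{t_{n_l}})_{l\ge L}$. By Goldstein's theorem \cite{Go}, the two sequences can be coupled so that they almost surely agree from some index on if and only if $\delta_L\to0$. Such a coupling extends to the whole processes by sampling from their conditional laws given the values on the grid.

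\emph{Localization.} Put $J=\mathcal Dh(\theta^*)$. There is a scalar product with $\langle Ju,u\rangle_*\ge\mu'|u|_*^2$ for some $\mu'>\bar\alpha$. Let $\Pi$ be the projection onto $\mathcal O$, and put
$$H'(\theta,\eta)=H(\Pi\theta,\eta)+J(\theta-\Pi\theta).$$
Its mean differs from $J(\theta-\theta^*)$ by at most $C\rho|\theta-\theta^*|$. After decreasing $\rho$, the function $H'$ satisfies the inequalities in (I) with some $\mu>\bar\alpha$. So \eqref{mom} holds for $H'$.

Run the algorithm with $H'$ from the point $\Pi\theta_N$ at index $N$. Since $\theta_n\to\theta^*$, it agrees with $(\theta_n)_{n\ge N}$ with a probability that tends to one as $N\to\infty$. It therefore suffices to prove two statements for this modified algorithm, with $N$ fixed: \eqref{sum} implies $\delta_L\to0$; and if (A5) holds and \eqref{sum} fails, then $\delta_L\ge1/120$ for large $L$. Note that now $\sup_n\E|U_n|^4<\infty$.

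By the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\frac1{j-i}\le\frac1{(t_j-t_i)^2}\sum_{r=i+1}^j\gamma_r^2,
\end{equation}
and $\sum_r\gamma_r^2<\infty$ because $\beta>1/2$.

\emph{Sufficiency.} Let $\pi$ be the invariant law of $X$. Fix a large $T$, and for large $n$ choose $i$ with $T-1\le t_n-t_i\le T$. Then
$$\tv(\mathcal L(U_n),\pi)\le\E\,\tv\big(P_{i,n}(U_i),Q_{i,n}(U_i)\big)+\E\,\tv\big(Q_{i,n}(U_i),\pi\big).$$
The first term tends to zero as $n\to\infty$, by Theorem \ref{th:upper} in setting (F). The second is at most $Ce^{-cT}$ by \eqref{G}, with constants independent of $T$. Hence $\tv(\mathcal L(U_n),\pi)\to0$.

Far enough out, cut every gap of the grid that is longer than $3$ in the time $t$ into pieces of length between $1$ and $3$. By \eqref{cs}, the refined grid still satisfies \eqref{sum}. So we may assume that the gaps are bounded. Compare $U$ with the diffusion started from $\mathcal L(U_{n_L})$, whose fourth moments are also bounded. Use \eqref{chain}, with Propositions \ref{pr:gauss} and \ref{pr:trans} in setting (F) on each gap. This gives
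$$\delta_L\le\tv(\mathcal L(U_{n_L}),\pi)+C\Big(\sum_{l>L}\frac1{n_l-n_{l-1}}+\sum_{r>n_L}\epsilon_r^2\gamma_r\Big)^{1/2}.$$
The right side tends to zero, because $\epsilon_r^2\gamma_r\le C\mathbf 1_{\{\beta<1\}}r^{\beta-2}$ is summable.

\emph{Necessity.} Choose $C_1$ with $\pi(|z|\le C_1)\ge1/2$, and take $\tau_0$ from Lemma \ref{le:low}. By \eqref{cs}, the gaps longer than $\tau_0$ contribute a finite amount to the series in \eqref{sum}. If the series diverges, it therefore diverges over the other gaps. Apply Lemma \ref{le:tensor} to the chains from index $L$ on, with $a_l=c(n_l-n_{l-1})^{-1/2}$ for the gaps of length at most $\tau_0$ and $a_l=0$ otherwise. It gives $\delta_L\ge1/120$ for all large $L$. \hfill$\square$

\subsection{An example in which the skewness cancels}\label{ss:example}

Let $d=2$ and $\beta<2/3$, and let $J$ be the rotation by $\pi/2$. Take $H(\theta,\eta)=J\theta+\eta$, where $\eta$ is the sum of a standard Gaussian vector and an independent, bounded, centered vector with a nonzero third moment. Then (A1)--(A5) hold. In setting (F), take $\bar\theta\equiv0$, $x=0$, and indices $i,j\to\infty$ with $t_j-t_i\to2\pi$. Then
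$$U_j=-\sum_{r=i+1}^j\sqrt{\gamma_r}\,\big(e^{-(t_j-t_r)J}+O(\epsilon_j+\gamma_j)\big)\eta_r,$$
with deterministic coefficients. Its covariance is within $O(\epsilon_j+\gamma_j)=o(\sqrt{\gamma_j})$ of that of $Q_{i,j}(0)$. Since $e^{-(s+\pi)J}=-e^{-sJ}$, we have $\int_0^{2\pi}(e^{-sJ})^{\otimes3}\dd s=0$. So the third moment tensor $\kappa_3$ of $U_j$ is $o(\sqrt{\gamma_j})$.

Write $U_j=G+\sum_r\zeta_r$, where $G$ collects the Gaussian parts, and use the notation of the proof of Lemma \ref{le:lind}. For $|g|\le1$, the function $u=\E g(\cdot+G)$ has derivatives up to order six bounded by $C$. Replacing the summands one at a time gives
$$\E u\Big(\sum_r\zeta_r\Big)-\E u\Big(\sum_rN_r\Big)=\frac16\sum_r\big\langle\E\nabla^3u(T_r),\E\zeta_r^{\otimes3}\big\rangle+O(\gamma_j).$$
The same replacement applied to $\nabla^3u$ gives $\E\nabla^3u(T_r)=\E\nabla^3u(\sum_{r'}N_{r'})+O(\sqrt{\gamma_j})$. So the difference above is $O(|\kappa_3|+\gamma_j)$. With \eqref{G} we obtain
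$$\tv\big(P_{i,j}(0),Q_{i,j}(0)\big)=o(\sqrt{\gamma_j})=o\big(\sqrt{S_1}\big).$$
Thus the restriction on the mesh in Theorem \ref{th:lower}(a) cannot be dropped in general.

\end{document}
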